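# Ferromagnetic correlations enforced by a persistently small contact in strongly interacting Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pump-probe spectroscopy of repulsive Fermi gases has revealed long-lived anti-correlations between opposite spins, without establishing whether they are magnetic. We prove that anti-correlations that are sufficiently deep and long-lived must be. A three-dimensional Fermi gas whose contact density $\mathcal C$ stays small is almost fully magnetized over a length growing at least as $\mathcal C^{-1/2}$, at any coupling and arbitrarily far from equilibrium. The result holds for the resonant zero-range gas, and extends to repulsive atoms coexisting with dimers when the atom-dimer shift and the recombination rate are also small. It places a nonzero floor under the contact of a paramagnet.

---

Repulsive fermions can lower their interaction energy in two ways. They can align their spins, as in the Stoner model [1], or keep opposite spins apart at short distance while remaining paramagnetic [2]. Ultracold gases on the upper branch of a Feshbach resonance have been used to explore this alternative, in theory [3–5] and in experiment [6–9], with the complication that the atoms also bind into dimers. Amico *et al.* [10] found that after a quench the radio-frequency (RF) interaction shift $\Delta_+$ falls faster than the atomic population, and then stays below a tenth of its initial value for tens of milliseconds. They inferred short-range anti-correlations, and noted that their data could not separate a ferromagnetic instability from the paramagnetic scenario of Ref. [2]. Later measurements supported a micro-emulsion of polarized atoms and dimers [11]. On the rigorous side, eigenstates with strictly zero $s$-wave interaction are known to have maximal spin in a one-dimensional harmonic trap, but this fails for separable Hamiltonians in higher dimensions [12].

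Here, we establish the implication from a persistently small shift to local ferromagnetism in three dimensions, and bound the range of the magnetic correlations. The mechanism is that a correlation hole must be maintained by forces, and these forces are bounded by the square root of the contact, whatever the coupling. When the contact is small, atoms fly almost freely and refill the hole, unless spin singlets are also missing at large separation. We assume no trial state, no thermal equilibrium and no decay of correlations. All proofs are given in the Supplemental Material.

We set $\hbar=m=1$ and consider spin-1/2 atoms with kinetic energy $H_0$ in a periodic box of volume $\Omega\to\infty$. The initial state is arbitrary, and all expectation values are averaged over translations. A bar denotes the average over a time window of length $T$, during which the total atomic density $n(t)$ is at most $n$. We write $w_u$ for the normalized Gaussian with variance $u$ per axis. We treat two models.

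*Model A* is an effective description of the upper branch. The atoms repel through
$$V=\int dx\,dy\;U(x-y)\,n_\uparrow(x)n_\downarrow(y),\qquad g=\int U ,$$
where $U\ge0$ is even, bounded and integrable, and $U\ge U_0>0$ within a radius $r_0$. Dimers, if present, form a separate bosonic species with any translation-invariant dynamics of their own. They repel the atoms through $W=\int\Phi\,(n_\uparrow+n_\downarrow)$, where $\Phi(x)\ge0$ is a dimer operator.

Three-body recombination and dissociation are described by Lindblad operators $L_\mu(x)=R_\mu(x)K_\mu(x)$. Each $K_\mu$ acts on the dimers, and each $R_\mu$ is a product of two or four atomic creation or annihilation operators of normalized orbitals. The event rate per atom is $\Gamma=\sum_\mu\langle L_\mu^\dagger L_\mu\rangle/n(t)$, and its bare counterpart is $\Gamma_0=\sum_\mu\langle K_\mu^\dagger K_\mu\rangle/n(t)$.

*Model B* is the closed resonant gas, with both branches included:
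$$V=g\int dx\;\Pi^\dagger(x)\Pi(x),\qquad \Pi(x)=\int dr\,w_{2\lambda}(r)\,\psi_\uparrow(x+\tfrac r2)\,\psi_\downarrow(x-\tfrac r2),$$
$$\frac1g=\frac1{4\pi a}-\int\frac{d^3p}{(2\pi)^3}\frac{e^{-2\lambda p^2}}{p^2}.\tag{1}$$
The scattering length $a\neq0$ may have either sign or be infinite. Our bounds are uniform in the zero-range limit $\lambda\to0$.

In both models we put $\mathcal C=g\langle V\rangle/\Omega\ge0$. In the zero-range limit of model B this is Tan's contact density [13,14]. The control parameter of the theory is the rate
$$\gamma=\sqrt{\mathcal C}+\sqrt{\langle\Phi\rangle\langle W\rangle/\langle N\rangle}+\sqrt{\Gamma_0\Gamma},\tag{2}$$
where $N$ is the atom number. Only the first term is present in model B.

In model A, $\gamma$ is tied to the RF spectrum. For a state symmetric under $\uparrow\leftrightarrow\downarrow$ and a non-interacting final level, the sum rule [15] gives the mean shift $\Delta_+=\langle 2V+W\rangle/\langle N\rangle$. An uncorrelated mixture would have $\Delta_0=g\,n(t)/2+\langle\Phi\rangle$. By the Cauchy–Schwarz inequality,
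$$\gamma\le\sqrt{\Delta_0\Delta_+}+\sqrt{\Gamma_0\Gamma}.\tag{3}$$

We first compare correlations at zero and at large distance. Let $\alpha_x$ and $\beta_x$ annihilate a $\downarrow$ and an $\uparrow$ atom in the normalized orbital $f_x(y)\propto e^{-(y-x)^2/2s^2}$. The resolution $s$ is arbitrary, and we set $v_s=(4\pi s^2)^{3/2}$ and $\mathcal N=nv_s$. The double occupancy and the singlet pair correlator are
$$D=\langle\alpha_0^\dagger\beta_0^\dagger\beta_0\alpha_0\rangle,\qquad P(r)=\big\langle{:}\tfrac14\hat n_0\hat n_r-\mathbf S_0\cdot\mathbf S_r{:}\big\rangle ,$$
where $\hat n_x$ and $\mathbf S_x$ are the occupation and spin of the orbital $f_x$. We denote by $P_\ell=\int w_{2\ell^2}P$ the average over separations of order $\ell$.

**For every state of either model and all $\ell\ge s$,**
$$\big|\overline{P_\ell}-\overline D\big|\le\Big(\frac s\ell\Big)^{3/2}+14\Big(\frac{\mathcal N s\ell}{T}\Big)^{1/2}+35\big[\mathcal N(1+\mathcal N)\,\overline\gamma\,s\ell\big]^{1/3}.\tag{4}$$
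The product $s\ell$ is the time needed to cross the distance $\ell$ at speed $1/s$. A short-range-correlated paramagnet has a reduced $D$, while $P_\ell$ tends to its uncorrelated value at large $\ell$. Equation (4) shows that such a state cannot last if $\gamma$ is small.

The same rate also bounds $D$ itself:
$$\text{A:}\qquad \overline D\le\Big(\frac{r_0^3}{gU_0}\Big)^{1/2}\overline\gamma+4e^{-r_0^2/16s^2},\tag{5}$$
$$\text{B:}\qquad \overline D\le c_0\Big[\Big(1+\frac s{|a|}+\sqrt{\mathcal N}+s^3\sqrt{\mathcal G_s}\Big)s^2\,\overline\gamma+\frac{\mathcal Ns^2}{T}\Big].\tag{6}$$
Equation (6) holds for all $\lambda\le s^2$, with a numerical constant $c_0$. The quantity $\mathcal G_s$ is the maximum over the window of the smoothed pair density $\int dx\,w_{4s^2}(x)\langle n_\uparrow(0)n_\downarrow(x)\rangle$.

We now turn to the local magnetization $\mathbf M_\ell=\int w_{\ell^2}\,\psi^\dagger\boldsymbol\sigma\psi$. We assume that throughout the window the momentum distribution obeys
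$$\int\frac{d^3k}{(2\pi)^3}\,n_k\,\big(1-e^{-s^2k^2}\big)\le nk_0s\qquad\text{for all }s>0.\tag{7}$$
This follows from a bounded kinetic energy per atom, and it also permits a $1/k^4$ tail. In model B we further assume a bound on $\mathcal G_{s_0}$ at one fixed scale $s_0$, which excludes unbounded clumping, and we take $\lambda$ sufficiently small.

**Our main result is that for every $\delta>0$ there are a length $\ell_0$ and a speed $c>0$ such that**
$$\overline{\langle\mathbf M_\ell^2\rangle}\ \ge\ \overline{n(t)^2}-\delta\,n^2\qquad\text{whenever}\qquad \ell_0\le\ell\le c\,\min\big(T,\,1/\overline\gamma\big).\tag{8}$$
The constants depend only on $\delta$, $n$, $k_0$ and on $(gU_0,r_0)$ in model A, or $(a,s_0,\mathcal G_{s_0})$ in model B. They do not otherwise depend on the state.

A saturated ferromagnet has $\langle\mathbf M_\ell^2\rangle\simeq n^2$, whereas a short-range-correlated paramagnet has $\langle\mathbf M_\ell^2\rangle=O(n/\ell^3)$. Equation (8) therefore has three consequences.

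First, in a long-lived state where recombination has stalled, Eq. (3) shows that the magnetized regions grow at least as $\Delta_+^{-1/2}$ when the shift tends to zero. An emulsion of oppositely polarized droplets of fixed size cannot have an arbitrarily small shift, however the dimers are arranged.

Second, a paramagnet has a minimum contact. Consider model B, or model A without dimers and jumps. If $\overline{\langle\mathbf M_\ell^2\rangle}<(1-\delta)n^2$ for some $\ell\ge\ell_0$ and $T\ge\ell/c$, then
$$\overline{\mathcal C}\ge\overline\gamma^{\,2}>(c/\ell)^2 .\tag{9}$$
The non-magnetic state with vanishing interaction energy considered at strong coupling in Ref. [2] therefore cannot be long-lived in model A. Partial suppression by paramagnetic correlations remains possible.

Third, stationary states with zero contact, nonzero density and bounded kinetic energy per atom are saturated on all large fixed scales as $\Omega\to\infty$. Under these conditions, the higher-dimensional exceptions noted in Ref. [12] do not reduce the local magnetization.

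Let us finally discuss the limits of the comparison with experiment. The constants in Eq. (4) are far from optimal: its last term is below unity only if $\mathcal N(1+\mathcal N)\overline\gamma s\ell\lesssim2\times10^{-5}$. The tenfold suppression reported in Ref. [10] is thus not enough to certify ferromagnetism in that sample. In model B the contact includes that of the dimers, so a dimer-rich state has to be described by model A. This presupposes a repulsive atom-dimer interaction and identifies the center of the atomic line with its first moment. Equation (8) also bounds the sum over three spin axes, and does not assert long-range order.

In conclusion, we have shown that the two interpretations left open in Ref. [10] cannot both survive as the interaction shift is driven to zero. Deep, persistent anti-correlations force local ferromagnetism, with a range bounded from below by the residual shift and recombination rate. Sharper constants, and the optimality of the exponent in Eq. (9), remain open.

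---

# Supplemental Material

## S.1 Conventions and choice of the observable

We write $\|A\|$ for the operator norm and $\|A\|_\rho=\langle A^\dagger A\rangle^{1/2}$. We use repeatedly that the annihilator of an orbital $\chi$ has norm $\|\psi_\sigma(\chi)\|=\|\chi\|_2$. The limit $\Omega\to\infty$ is taken at fixed $s,\ell,T$. The corrections from replacing Gaussian momentum sums by integrals then vanish uniformly in the state, and we omit them.

In Secs. S.1–S.3 we set $s=1$ and $v=v_1$. A time argument on an operator denotes evolution under $H_0$ alone. With $X=(x,t)$,
$$\{\alpha_X,\alpha^\dagger_{X'}\}=\{\beta_X,\beta^\dagger_{X'}\}=G(X-X'),$$
$$G(x,t)=v\!\int\!\frac{d^3k}{(2\pi)^3}\,e^{ik\cdot x-(1+it/2)k^2}=\frac{e^{-x^2/(4+2it)}}{(1+it/2)^{3/2}}.\tag{S.1}$$
Hence $\int G(x,0)\,dx=v$, $\ \int|G(x,t)|^2dx=2^{-3/2}v$, and $|G|\le(1+t^2/4)^{-3/4}$.

### A. Cubic operators

We bound sums of cubic operators by their anticommutators. This device, and its combination with the Cauchy–Schwarz inequality in Sec. S.2, are taken from Christiansen [17], who traces the idea to Bell.

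Let $Y=\beta_1^\dagger\beta_2\alpha$ and $Y'=\beta_1'^\dagger\beta_2'\alpha'$, where each factor may refer to any position and time. Put $\varrho=\beta_1^\dagger\beta_2$ and $\varrho'=\beta_1'^\dagger\beta_2'$. Then $\{Y^\dagger,Y'\}=\{\alpha',\alpha^\dagger\}\varrho'\varrho^\dagger+[\varrho^\dagger,\varrho']\alpha^\dagger\alpha'$, that is,
$$\{Y^\dagger,Y'\}=\{\alpha',\alpha^\dagger\}\,\varrho'\varrho^\dagger+\{\beta_1,\beta_1'^\dagger\}\,(\beta_2\alpha)^\dagger(\beta_2'\alpha')-\{\beta_2',\beta_2^\dagger\}\,\alpha^\dagger\beta_1'^\dagger\beta_1\alpha'.\tag{S.2}$$

Let $Y_x$ be the spatial translates of one such operator. Equation (S.2) gives $\|\{Y_x^\dagger,Y_{x'}\}\|\le3G(x-x',0)$. Since $\|A\|^2\le\|\{A^\dagger,A\}\|$, Young's inequality yields, for any function $\eta$,
$$\Big\|\int dx\,\eta(x)Y_x\Big\|\le\sqrt{3v}\,\|\eta\|_2 .\tag{S.3}$$
The same holds for adjoints and with the two spins interchanged.

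### B. An observable measuring $D-P_\ell$

For a vector $r$ define
$$O_r=\int dx\;\alpha_x^\dagger\,\mathcal Y_x,\qquad \mathcal Y_x=\sum_{y,z\in\{0,r\}}\pm\,\beta^\dagger_{x+y+z}\,\beta_{x+y}\,\alpha_{x+z},\tag{S.4}$$
with the plus sign for $y=z$ and the minus sign otherwise. By translation invariance,
$$\langle O_r\rangle/\Omega=D-\langle(\beta_r\alpha_0)^\dagger(\beta_r\alpha_0+\beta_0\alpha_r)\rangle+\langle\alpha_0^\dagger\beta_{2r}^\dagger\beta_r\alpha_r\rangle .$$
The part of the middle expectation value that is even in $r$ equals $\frac12\|\beta_r\alpha_0+\beta_0\alpha_r\|_\rho^2=P(r)$.

We average over $r$ with weight $w_{2\ell^2}$. For $Y_r=\beta_{2r}^\dagger\beta_r\alpha_r$, Eq. (S.2) gives
$$\|\{Y_r^\dagger,Y_{r'}\}\|\le2G(r-r',0)+G(2r-2r',0).$$
Therefore $\|\int w_{2\ell^2}Y_r\|^2\le\frac{17}8v\,(8\pi\ell^2)^{-3/2}<\ell^{-3}$. At each instant we thus have
$$|P_\ell-D|\le\ell^{-3/2}+\Big|\int dr\,w_{2\ell^2}(r)\,\langle O_r\rangle/\Omega\Big|.\tag{S.5}$$
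By linearity, the same inequality holds with $P_\ell$, $D$ and $\langle O_r\rangle$ replaced by their time averages.

## S.2 Dephasing during free flight

Free evolution is known to erase non-Gaussian correlations of clustering states [16]. We cannot assume clustering, so we derive the auxiliary estimate that we need directly. In any state of density at most $n$,
$$\frac1\Omega\Big|\frac1\tau\int_0^\tau dt\,\langle O_r(t)\rangle\Big|\le\Big[\frac{\mathcal N\,(119+16\sqrt\pi\,|r|)}{\tau}\Big]^{1/2}.\tag{S.6}$$

Expand $\alpha_X=\sum_ke_k(X)\,c_{k\downarrow}$ in plane waves, so that $\sum_ke_k(X)e_k^*(X')=G(X-X')$. The time-averaged operator is $\sum_kc_{k\downarrow}^\dagger F_k$, where $F_k=\tau^{-1}\int dX\,e_k^*(X)\mathcal Y_X$. By the Cauchy–Schwarz inequality, the squared modulus of its expectation value is at most $n\Omega\,\Sigma$, with
$$\Sigma=\sum_k\langle\{F_k^\dagger,F_k\}\rangle=\frac1{\tau^2}\int dX\,dX'\;G(X-X')\,\langle\{\mathcal Y_X^\dagger,\mathcal Y_{X'}\}\rangle .$$

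We insert Eq. (S.2) and anticommute $\beta_1'^\dagger$ with $\beta_1$ in its last term. Write $G_d$ for $G(X-X')$ with its spatial argument shifted by $d$. Each of the 16 choices of $(y,z,y',z')$ produces four terms, listed here with time arguments suppressed.

| Term | Kernel $\kappa$ | Operator |
|---|---|---|
| I | $G_0\,G^*_{z-z'}$ | $(\beta^\dagger_{x'+y'+z'}\beta_{x'+y'})(\beta^\dagger_{x+y+z}\beta_{x+y})^\dagger$ |
| II | $G_0\,G_{y+z-y'-z'}$ | $(\beta_{x+y}\alpha_{x+z})^\dagger(\beta_{x'+y'}\alpha_{x'+z'})$ |
| III | $G_0\,G^*_{y-y'}$ | $(\beta^\dagger_{x+y+z}\alpha_{x+z})^\dagger(\beta^\dagger_{x'+y'+z'}\alpha_{x'+z'})$ |
| IV | $-G_0\,G^*_{y-y'}\,G_{y+z-y'-z'}$ | $\alpha^\dagger_{x+z}\alpha_{x'+z'}$ |

Each operator is a product of two factors of norm at most 1, one depending on $X$ and the other on $X'$. Plancherel's theorem in space and Young's inequality in time bound each contribution to $\Sigma$ by
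$$\frac\Omega\tau\,\sup_q\int dt\,|\hat\kappa(q,t)|,\tag{S.7}$$
where $\hat\kappa$ is the spatial Fourier transform of the kernel.

*Terms II and IV.* In both cases
$$|\hat\kappa|\le2^{-3/2}v\,(1+t^2/4)^{-3/4}.$$
For II this is a Gaussian integral. For IV it follows from $|\hat\kappa|\le\sup|G|\int|G|^2$. Since $\int dt\,(1+t^2/4)^{-3/4}=2\sqrt\pi\,\Gamma(\frac14)/\Gamma(\frac34)<10.5$, these 32 terms contribute at most $119\,v\Omega/\tau$.

*Terms I and III.* For $\kappa=G_0G_d^*$, Eq. (S.1) gives
$$|\hat\kappa(q,t)|=2^{-3/2}v\,e^{-q^2/2}\,e^{-|tq+d|^2/8},\qquad\int dt\,|\hat\kappa|\le\frac{\sqrt\pi\,v}{|q|}.$$
The signs in Eq. (S.4) remove the singularity at $q=0$. In term I the kernel does not depend on $y,y'$, which only translate the two operator factors. Summing over $y,y'$ before applying Eq. (S.7) multiplies $\hat\kappa$ by $|1-e^{iq\cdot r}|^2\le2|q||r|$. The four choices of $z,z'$ then contribute at most $8\sqrt\pi\,|r|\,v\Omega/\tau$. Term III obeys the same bound, with $y$ and $z$ interchanged.

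Adding the contributions proves Eq. (S.6). The mean of $|r|$ under $w_{2\ell^2}$ is $4\ell/\sqrt\pi$. By concavity, for $\ell\ge1$ the average of Eq. (S.6) over $r$ is at most $(183\,\mathcal N\ell/\tau)^{1/2}$.

## S.3 Control of the interacting dynamics by the contact

Let $O=O_r(t)$. We show that interactions and jumps change $\langle O\rangle/\Omega$ at a rate of at most $28(1+\mathcal N)\gamma$. It is essential that this rate does not grow with $t$, although the orbitals spread.

### A. Commutators with a single field

The commutator of $\psi_\sigma(\chi)$ or $\psi^\dagger_\sigma(\chi)$ with each of the four terms of $O$ has the form (S.3). The function $\eta(x)$ is the overlap of $\chi$ with a translate of the freely evolved orbital. For a point field, $\|\eta\|_2=1$. For a normalized orbital, $\|\eta\|_2^2\le\sup|\hat f|^2=v$. For all $t$ and $r$ we therefore have
$$\|[\psi_\sigma(x),O]\|\le4\sqrt{3v},\qquad\|[\psi_\sigma(\chi),O]\|\le4\sqrt3\,v,\tag{S.8}$$
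and likewise for creation operators.

Each term of $\{\psi_\uparrow(y),[\psi_\downarrow(y'),O]\}$ is an integral of $\eta\eta'\beta\alpha$ with $\|\eta\|_2=\|\eta'\|_2=1$. This anticommutator thus has norm at most 4. All these bounds also hold for $O^\dagger$.

### B. Atom-atom interaction

Let $b=\psi_\uparrow(x+\frac d2)\psi_\downarrow(x-\frac d2)$. Put $h=U/g$ and $\phi=gb$ in model A, and $h=w_{2\lambda}$ and $\phi=g\Pi(x)$ in model B. In both cases $h$ is a probability density, $\int h\,\|\phi\|_\rho^2=\mathcal C$, and
$$[V,O]=\int dx\int d^3d\;h(d)\,\big([b^\dagger,O]\,\phi+\phi^\dagger[b,O]\big).$$
We move the point fields to the right, where they act on the state:
$$[b,O]=\{\psi_\uparrow,[\psi_\downarrow,O]\}-[\psi_\downarrow,O]\,\psi_\uparrow+[\psi_\uparrow,O]\,\psi_\downarrow .$$
Since $\|\psi_\uparrow\|_\rho+\|\psi_\downarrow\|_\rho\le\sqrt{2n}$, we obtain $\|[b,O]\|_\rho\le4(1+\sqrt{6\mathcal N})$, and the same for $O^\dagger$. Hence
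$$|\langle[V,O]\rangle|/\Omega\le8\big(1+\sqrt{6\mathcal N}\big)\sqrt{\mathcal C}.\tag{S.9}$$
The range and the bare coupling enter only through $\mathcal C$.

### C. Dimers and recombination

Dimer operators commute with $O$. Thus
$$[W,O]=\sum_\sigma\int\Phi\,\big(\psi_\sigma^\dagger[\psi_\sigma,O]+[\psi_\sigma^\dagger,O]\psi_\sigma\big).$$
Splitting $\Phi=\Phi^{1/2}\Phi^{1/2}$ and using Eq. (S.8) gives
$$|\langle[W,O]\rangle|/\Omega\le8\sqrt{3v\langle\Phi\rangle}\sum_\sigma\langle\Phi n_\sigma\rangle^{1/2}\le8\sqrt{6\mathcal N}\sqrt{\langle\Phi\rangle\langle W\rangle/\langle N\rangle}.\tag{S.10}$$

A jump operator contributes $\frac12\langle L^\dagger[O,L]+[L^\dagger,O]L\rangle$ per unit volume. By Eq. (S.8), $\|[O,R_\mu]\|\le16\sqrt3\,v$. The total contribution is at most
$$16\sqrt3\,v\sum_\mu\|L_\mu\|_\rho\|K_\mu\|_\rho\le16\sqrt3\,\mathcal N\sqrt{\Gamma_0\Gamma}.\tag{S.11}$$
Each prefactor in Eqs. (S.9)–(S.11) is below $28(1+\mathcal N)$, which proves the stated rate.

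### D. Proof of Eq. (4)

Divide the window into $j$ equal intervals of length $\tau=T/j$. Let $t$ lie in the interval starting at $t_0$, and let $\langle\cdot\rangle_{t'}$ refer to the true state at time $t'$. In the derivative of $\langle O_r(t-t')\rangle_{t'}$ with respect to $t'$, the kinetic terms cancel. Therefore
$$\big|\langle O_r\rangle_t-\langle O_r(t-t_0)\rangle_{t_0}\big|/\Omega\le28(1+\mathcal N)\int_{t_0}^{t_0+\tau}\gamma\,dt'.$$

We apply Eq. (S.6) to the state at each $t_0$, average over the intervals and over $r$, and use Eq. (S.5):
$$|\overline{P_\ell}-\overline D|\le\ell^{-3/2}+\sqrt{C_1/\tau}+C_2\tau,\qquad C_1=183\,\mathcal N\ell,\quad C_2=28(1+\mathcal N)\overline\gamma .$$

Let $\tau_*=(C_1/C_2^2)^{1/3}$. If $\tau_*\ge T$, we take $\tau=T$, and the last two terms are at most $\sqrt{C_1/T}+(C_1C_2)^{1/3}$. Otherwise we choose $j$ so that $\tau_*/2\le\tau\le\tau_*$, and they are at most $2(C_1C_2)^{1/3}$. Since $\sqrt{183}<14$ and $2(183\cdot28)^{1/3}<35$, restoring $s$ gives Eq. (4).

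## S.4 From the contact to the double occupancy

### A. Repulsive potentials

Split $f_0=f_{\rm in}+f_{\rm out}$ at the radius $r_0/2$. The Gaussian tail obeys $\|f_{\rm out}\|_2^2\le2^{3/2}e^{-r_0^2/8s^2}$. Any two points of the inner ball are within $r_0$ of each other. The Cauchy–Schwarz inequality then gives
$$\|\psi_\uparrow(f_{\rm in})\psi_\downarrow(f_{\rm in})\|_\rho^2\le\iint_{\rm ball}\langle n_\uparrow(x)n_\downarrow(y)\rangle\le\frac{\pi r_0^3}6\frac{\mathcal C}{gU_0}.$$
Because $D\le1$,
$$D\le\sqrt D\le\|\psi_\uparrow(f_{\rm in})\psi_\downarrow(f_{\rm in})\|_\rho+2\|f_{\rm out}\|_2 .$$
Averaging over time proves Eq. (5).

### B. Resonant zero-range interactions

Here the interaction need not be positive, and we use the equation of motion instead. We set $s=1$, and write $\lesssim$ for an inequality up to a numerical factor. Let
$$B_u(x)=\psi_\uparrow(w_{u,x})\,\psi_\downarrow(w_{u,x}),\qquad Q_u=\int dx\,B^\dagger_{2-u}(x)B_u(x),\qquad\lambda\le u\le1,$$
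where $w_{u,x}$ is $w_u$ centered at $x$. Then $\langle Q_1\rangle/\Omega=D/v^2$. Since $\|w_u\|_2=(4\pi u)^{-3/4}$ and $\int w_u=1$, we also have $\|B_u\|_\rho\lesssim u^{-3/4}\sqrt n$.

For a pair with total momentum $K$ and relative momenta $p$ (outgoing) and $p'$ (incoming), $Q_u$ has the kernel $e^{-K^2/2-(2-u)p^2-up'^2}$. Both $\partial_u$ and the commutator with $H_0$ multiply this kernel by $p^2-p'^2$. Hence $\partial_uQ_u=[H_0,Q_u]$, and
$$\langle Q_1\rangle=\langle Q_\lambda\rangle+\int_\lambda^1du\,\Big(\langle[Q_u,V]\rangle-i\frac{d}{dt}\langle Q_u\rangle\Big).\tag{S.12}$$
As $|\langle Q_u\rangle|/\Omega\lesssim nu^{-3/4}$, the time average of the last term is $\lesssim n/T$ per unit volume.

We normal order $Q_uV-VQ_u$. The terms without contractions cancel. We estimate the four remaining kinds per unit volume, writing $\phi=g\Pi(0)$, so that $\|\phi\|_\rho^2=\mathcal C$.

*(i) Double contraction in $Q_uV$.* This equals $I(u)J(u)$, where
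$$I(u)=[4\pi(u+\lambda)]^{-3/2},\qquad J(u)=\langle Z_u^\dagger\phi\rangle,\qquad Z_u=\int dx\,w_{u/2}(x)B_{2-u}(x).$$
The pair annihilator $Z_u$ has the kernel $e^{-K^2/2-(2-u)p^2}$. Both $Z_u$ and $\partial_uZ_u$ are superpositions of the bounded operators $\psi_\uparrow(w_{1/2,x})\psi_\downarrow(w_{1/2,y})$, with coefficients integrable in $(x,y)$ uniformly for $0\le u\le1$. Thus $|J|,|\partial_uJ|\lesssim\sqrt{\mathcal C}$.

The integral of $I$ diverges as $\lambda\to0$. However, $\langle Q_\lambda\rangle/\Omega=J(\lambda)/g$, and Eq. (1) reads $1/g=1/(4\pi a)-\int_\lambda^\infty I\,du$. The divergences cancel:
$$\frac{J(\lambda)}g+\int_\lambda^1IJ\,du=J(\lambda)\Big[\frac1{4\pi a}-\int_1^\infty I\,du\Big]+\int_\lambda^1I(u)\,[J(u)-J(\lambda)]\,du .$$
The last integrand is $\lesssim u^{-1/2}\sqrt{\mathcal C}$. The whole expression is therefore $\lesssim(1+1/|a|)\sqrt{\mathcal C}$ in modulus.

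*(ii) Double contraction in $VQ_u$.* This is $I(2-u)$ times a normalized Gaussian average of $\langle\phi^\dagger B_u(x)\rangle$. It is $\lesssim u^{-3/4}\sqrt{n\mathcal C}$.

*(iii) Single contractions in $Q_uV$.* Up to a sign and the interchange of spins, these equal
$$\int dr\,dx\;w_{2\lambda}(r)\,w_u(x+\tfrac r2)\,\big\langle B_{2-u}^\dagger(x)\,\psi_\uparrow^\dagger(\tfrac r2)\,\psi_\uparrow(w_{u,x})\,\phi\big\rangle .$$
The weights integrate to one, and $\|\psi_\uparrow B_{2-u}\|_\rho=\|B_{2-u}\psi_\uparrow\|_\rho\lesssim\sqrt n$. These terms are also $\lesssim u^{-3/4}\sqrt{n\mathcal C}$.

*(iv) Single contractions in $VQ_u$.* These have the form
$$\int dr\,dx\;w_{2\lambda}(r)\,w_{2-u}(x+\tfrac r2)\,\big\langle\phi^\dagger\,\psi_\uparrow^\dagger(w_{2-u,x})\,\psi_\uparrow(\tfrac r2)\,B_u(x)\big\rangle .$$
We bound the $\uparrow$ factor of $B_u$ by its norm and apply Jensen's inequality to the $\downarrow$ factor:
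$$\|\psi_\uparrow(\tfrac r2)B_u(x)\|_\rho^2\lesssim u^{-3/2}\int dy\,w_u(y-x)\,\langle n_\uparrow(\tfrac r2)n_\downarrow(y)\rangle .$$
After a Cauchy–Schwarz inequality in $(r,x)$, the three Gaussians convolve to $w_{2+2\lambda}\le2^{3/2}w_4$. These terms are $\lesssim u^{-3/4}\sqrt{\mathcal G_1\mathcal C}$.

Since $u^{-3/4}$ is integrable at zero, the time average of Eq. (S.12) gives Eq. (6), uniformly in $\lambda$.

## S.5 From singlet pairs to the magnetization

We restore the resolution $s$. For $0\le s<\ell$, define the one-body operator
$$A_s=e^{s^2\nabla^2/2}\;w_{\ell^2-s^2}\;e^{s^2\nabla^2/2}.$$
For $s>0$ it equals $v_s^{-1}\int dx\,w_{\ell^2-s^2}(x)|f_x\rangle\langle f_x|$, so its orbital trace is $1/v_s$. The heat kernel is a convolution with a probability density. Jensen's inequality then shows that $A_s$ decreases with $s$. For $s<s_1<\ell$,
$$0\le A_{s_1}\le A_s\le A_0=w_{\ell^2}\le w_{\max}=(2\pi\ell^2)^{-3/2}.$$

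For positive spin-independent one-body operators $A,A'$, put $N(A)=\sum_iA^{(i)}$ and $\mathbf M(A)=\sum_iA^{(i)}\boldsymbol\sigma_i$, where $i$ labels the atoms. Thus $\mathbf M(A_0)=\mathbf M_\ell$. With $\mathcal P_{ij}$ the singlet projector, define
$$E(A,A')=\Big\langle\sum_{i\ne j}A^{(i)}A'^{(j)}\Big\rangle,\qquad S(A,A')=\Big\langle\sum_{i\ne j}A^{(i)}A'^{(j)}\mathcal P_{ij}\Big\rangle .$$
Both are increasing in each argument, and $0\le S\le E$. The exclusion principle gives $\|N(A')\|\le2\,{\rm tr}A'$, and hence $E(A,A')\le2\,{\rm tr}A'\,\langle N(A)\rangle$. We write $n_s=\langle N(A_s)\rangle$, so that Eq. (7) reads $n(t)-n_s\le nk_0s$.

Let $\mathbf M'=\mathbf M(A_{s_1})$. We use $\langle\mathbf M_\ell^2\rangle\ge2\,{\rm Re}\langle\mathbf M_\ell\cdot\mathbf M'\rangle-\langle\mathbf M'^2\rangle$, the identity $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=1-4\mathcal P_{ij}$, and the monotonicity of $E$. This gives
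$$\langle\mathbf M_\ell^2\rangle\ge E(A_{s_1},A_{s_1})-8S(A_0,A_{s_1})+3\big\langle N\big(A_0^2-(A_0-A_{s_1})^2\big)\big\rangle .$$

The first term equals $\langle N(A_{s_1})^2\rangle-\langle N(A_{s_1}^2)\rangle\ge n_{s_1}^2-w_{\max}n_{s_1}$. The last is at least $-3w_{\max}[n(t)-n_{s_1}]$. For the middle one,
$$S(A_0,A_{s_1})\le S(A_s,A_s)+E(A_0-A_s,A_{s_1})\le\frac{P_{\ell'}}{v_s^2}+\frac{2nk_0s}{v_{s_1}},$$
where $\ell'^2=\ell^2-s^2$ and $P$ is taken at resolution $s$. Using $n_{s_1}^2\ge n(t)^2-2n^2k_0s_1$ and averaging over time, we arrive at
$$\overline{\langle\mathbf M_\ell^2\rangle}\ge\overline{n(t)^2}-2n^2k_0s_1-\frac{16nk_0s}{v_{s_1}}-\frac{3n}{(2\pi\ell^2)^{3/2}}-\frac{8\,\overline{P_{\ell'}}}{v_s^2}.\tag{S.13}$$

It remains to make each of the four subtracted terms at most $\delta n^2/4$.

1. Choose $s_1$ small enough to control the first term.
2. Choose $s<s_1$ small enough to control the second. In model A, also require $32e^{-r_0^2/16s^2}/v_s^2\le\delta n^2/8$. In model B, also require $s\le s_0$, so that $\mathcal G_s\le(s_0/s)^3\mathcal G_{s_0}$, and take $\lambda\le s^2$.
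3. Choose $\ell_0\ge2s_1$ large enough to control the third term and to make $8(s/\ell')^{3/2}/v_s^2\le\delta n^2/16$ for all $\ell\ge\ell_0$.
4. In the range $\ell_0\le\ell\le c\min(T,1/\overline\gamma)$, the quantities $\ell'/T$ and $\overline\gamma\ell'$ are at most $c$, while $1/T$ and $\overline\gamma$ are at most $c/\ell_0$. By Eqs. (4)–(6), all remaining contributions to $8\overline{P_{\ell'}}/v_s^2$ vanish as $c\to0$, uniformly in the state. Choose $c$ so that their sum is at most $\delta n^2/16$.

This proves Eq. (8). Equation (9) is its contrapositive at constant density, combined with $\overline{\mathcal C}\ge\big(\overline{\sqrt{\mathcal C}}\big)^2$.
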